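\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dist}{\mathrm{dist}}

\title{Quasikernels Past the Exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasikernel of a digraph is an independent set from which every vertex can be reached in at most two steps. Wang and Chen recently proved that every $n$-vertex digraph has a quasikernel $Q$ with $|N^+[Q]|=\Omega(n^{3/4})$, and that every source-free one has a quasikernel with $|Q|\le n-\Omega(n^{4/5})$. We gain a power of $n$ in each bound outside of one degree regime. There is an absolute $c>0$ such that, for fixed $\gam>0$ and large $n$, the first exponent improves to $3/4+c\gam$ when the maximum out-degree is at most $n^{1-\gam}$, and the second improves to $4/5+c\gam$ unless the maximum out-degree lies between $n^{4/5-\gam}$ and $n^{4/5+\gam}$.
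\end{abstract}

\section{Introduction}

Our digraphs are finite and loopless, and they may contain directed 2-cycles. We write $\dist(u,v)$ for the least length of a directed path from $u$ to $v$. For a vertex set $S$, we let $N^+[S]$ consist of $S$ and all out-neighbors of its vertices, and we put $N^+(S)=N^+[S]\sm S$. A set is \textit{independent} if it spans no arc.

\begin{defn}
A \textit{quasikernel} of a digraph $D$ is an independent set $Q$ such that each $v\in V(D)$ satisfies $\dist(u,v)\le 2$ for some $u\in Q$.
\end{defn}

Chv\'atal and Lov\'asz \cite{CL} proved that quasikernels always exist. The best known problem about them dates from 1976 and is due to P.L.\ Erd\H{o}s and Sz\'ekely \cite{ES}. It concerns \textit{source-free} digraphs, those in which every vertex has an in-neighbor.

\begin{conj}[Small Quasikernel Conjecture]\label{conj:small}
Every source-free digraph on $n$ vertices has a quasikernel with at most $n/2$ vertices.
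\end{conj}

This has been verified for several classes, among them 4-colorable digraphs \cite{KLS} and split digraphs \cite{NSS}; see the survey \cite{survey}. The first general bounds are due to Spiro \cite{Spiro}, who found a quasikernel of size at most $n-\frac14\sqrt{n\log_2 n}$. Rutschmann \cite{Rut} improved this to $n-n^{2/3-o(1)}$, Spiro \cite{Spiro2} to $n-\Omega(n^{3/4})$, and Wang and Chen \cite{WC} to the current record $n-\Omega(n^{4/5})$. We beat this last exponent whenever the maximum out-degree is not $n^{4/5+o(1)}$.

\begin{thm}\label{thm:small}
There is an absolute constant $c>0$ such that the following holds for all $0<\gam\le 1/5$ and all $n$ sufficiently large in terms of $\gam$. If $D$ is a source-free digraph on $n$ vertices whose maximum out-degree is at most $n^{4/5-\gam}$ or at least $n^{4/5+\gam}$, then $D$ has a quasikernel $Q$ with
\[|Q|\le n-n^{4/5+c\gam}.\]
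\end{thm}

The case of large maximum out-degree is an easy observation from \cite{Spiro}, so the content of the theorem lies in the other case. We have not been able to remove the exceptional range, and therefore we do not improve the exponent $4/5$ for the class of all source-free digraphs. Our constant $c$ is very small.

\section{Main Results}

We say that a set $S$ \textit{covers} the vertices of $N^+[S]$. Theorem~\ref{thm:small} will follow from a result about quasikernels which cover many vertices.

\subsection{Large Quasikernels}

The following problem was posed in \cite{Spiro}.

\begin{conj}[Large Quasikernel Conjecture]\label{conj:large}
Every digraph on $n$ vertices has a quasikernel $Q$ with $|N^+[Q]|\ge n/2$.
\end{conj}

Conjectures~\ref{conj:small} and~\ref{conj:large} are equivalent \cite{AGLM,Spiro}, and so are suitable sublinear versions of them \cite{Spiro2}. The general lower bound for $|N^+[Q]|$ has risen from $n^{1/3}$ \cite{Spiro}, through $n^{2/3-o(1)}$ \cite{Rut} and $\Omega(n^{2/3})$ \cite{Spiro2}, to $\Omega(n^{3/4})$ \cite{WC}. Our main result is the following, where a vertex set is \textit{acyclic} if it spans no directed cycle.

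\begin{thm}\label{thm:large}
There is an absolute constant $c>0$ such that the following holds for all $0<\gam\le1$ and all $n$ sufficiently large in terms of $\gam$. If $D$ is a digraph on $n$ vertices with maximum out-degree at most $n^{1-\gam}$, then $D$ has a quasikernel $Q$ with
\[|N^+[Q]|\ge n^{3/4+c\gam}.\]
More generally, this holds whenever the vertices of out-degree greater than $n^{1-\gam}$ can be partitioned into at most $n^{1/4-\gam}$ acyclic sets.
\end{thm}

\subsection{A Barrier at $3/4$}

The arguments of \cite{Spiro2,WC} rest on the fact that every acyclic set is covered by some quasikernel. They choose an acyclic set for which any such quasikernel must cover many other vertices. The following example indicates why this stops at $3/4$, even under our degree hypothesis.

Let $G$ be a disjoint union of $t$ tournaments of order $t$ whose transitive subtournaments have order $O(\log t)$; random tournaments will do. Let the vertices of $D$ be the ordered pairs of distinct vertices of $G$, with an arc from $(a,b)$ to $(a',b')$ whenever $aa'\in E(G)$ or $b=a'$. Then $n\sim t^4$ and all out-degrees are at most $t^3$. If $A$ is a non-empty acyclic set of $D$, then its set $X$ of first coordinates is acyclic in $G$, so $|X|=O(t\log t)$. For any $a\notin X$, the set $\{(a,b):b\in X\}$ is a quasikernel which covers $A$, and it covers only $O(n^{3/4}\log n)$ vertices in total.

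This digraph does have large quasikernels, for a different reason. Each of its vertices is a quasikernel by itself, and a very small quasikernel can be extended almost at will. Our proof sets these two mechanisms against each other.

If every vertex can be reached in two steps from many vertices of moderate degree, then a small random set is a quasikernel, and we extend it. Otherwise some vertex can be reached from only a few such vertices, and we use it to force the quasikernel under construction to meet a set with a small out-neighborhood. The second step is cheap enough to be repeated a polynomial number of times. A recursive argument then ensures that the forced vertices cannot all cover the same part of the digraph.

\subsection{Organization and Conventions}

Section~\ref{sec:deletion} collects the known tools. Section~\ref{sec:clean} shows how to dispose of vertices of small degree, by refining the counting argument of Wang and Chen. The new mechanism and the proof of Theorem~\ref{thm:large} are in Section~\ref{sec:large}, and Theorem~\ref{thm:small} is deduced in Section~\ref{sec:small}. Section~\ref{sec:con} discusses what remains open.

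Logarithms are natural unless a base is shown. A subscript, as in $N_F^+[S]$ or $\dist_F$, names the digraph in which a quantity is computed. The empty set is the quasikernel of the empty digraph, and every independent superset of a quasikernel is a quasikernel.

\section{Deletion Sequences}\label{sec:deletion}

\begin{defn}
A \textit{deletion sequence} of a digraph $F$ is a sequence $\sigma=(v_1,\ldots,v_k)$ of distinct vertices with no arc $v_iv_j$ for $i<j$. We identify $\sigma$ with its set of terms when convenient. We say $\sigma$ \textit{deletes} the vertices of $N_F^+[\sigma]$, and we call $F_\sigma=F-N_F^+[\sigma]$ a \textit{residual} of $F$. The sequence is \textit{complete} if $F_\sigma$ is empty.
\end{defn}

Every acyclic set can be ordered as a deletion sequence, and an independent set is a deletion sequence in any order. Appending a deletion sequence of $F_\sigma$ to $\sigma$ gives a deletion sequence of $F$. Hence a residual of a residual is a residual, and every deletion sequence extends to a complete one. The next lemma is the argument of Chv\'atal and Lov\'asz \cite{CL}, in the form used in \cite{Rut,Spiro2}.

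\begin{lem}\label{lem:extend}
Let $\sigma=(v_1,\ldots,v_k)$ be a deletion sequence of $F$ and let $R$ be a quasikernel of $F_\sigma$. Starting from $R$, consider $v_k,\ldots,v_1$ in this order, and add each vertex which has no in-neighbor in the current set. The resulting set $Q$ is a quasikernel of $F$ which contains $R$ and covers $\sigma$.
\end{lem}
\begin{proof}
No $v_i$ has an arc to $R$ or to a later term, so $Q$ is independent. By construction $Q$ covers $\sigma$, and so it reaches $N_F^+[\sigma]$ within two steps. The set $R$ reaches all other vertices within two steps.
\end{proof}

When $\sigma$ is complete and $R=\emptyset$, we write $Q(\sigma)$ for this quasikernel. Each term of $\sigma$ either belongs to $Q(\sigma)$ or has an in-neighbor in $Q(\sigma)$ which appears later in $\sigma$.

Following Rutschmann \cite{Rut}, a vertex of $F$ is \textit{eligible} if it lies in a quasikernel of $F$. By Lemma~\ref{lem:extend}, a vertex which is eligible in a residual of $F$ is eligible in $F$. The only substantial result we use without proof is the following.

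\begin{thm}[{\cite[Theorem 1.4]{WC}}]\label{thm:WC}
There is an absolute constant $c_0>0$ such that every digraph with exactly $\ell$ eligible vertices has a quasikernel which covers at least $c_0\ell^{3/4}$ eligible vertices.
\end{thm}

We use it through a consequence which is also derived in \cite{WC}. Put $C=4/c_0$.

\begin{cor}\label{cor:WC}
If $F$ has at most $\ell$ eligible vertices, then there are sets $Q_1,\ldots,Q_t$ with $t\le C\ell^{1/4}$ whose union covers $V(F)$, such that each $Q_i$ is a quasikernel of $F-N_F^+[Q_1\cup\cdots\cup Q_{i-1}]$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:WC} repeatedly. If the current residual is non-empty and has $h\ge1$ eligible vertices, then the next has at most $h-c_0h^{3/4}$. By concavity, the fourth root of the number of eligible vertices falls by at least $c_0/4$ at each step.
\end{proof}

We also need the following fact, which appears in \cite[Lemma 2.2]{HLNT} and in \cite{Spiro}.

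\begin{lem}\label{lem:half}
Every digraph has an independent set which covers at least half of its vertices.
\end{lem}
\begin{proof}
Choose a vertex whose out-degree is at least its in-degree, remove it together with all of its neighbors, and repeat. Each chosen vertex covers at least half of the vertices removed with it.
\end{proof}

\section{Deleting Vertices of Small Degree}\label{sec:clean}

In this section $n$ is larger than some absolute constant and $m$ is a positive integer. Call a digraph \textit{bounded} if it has at most $n$ vertices and each of its quasikernels covers at most $m$ vertices. By Lemma~\ref{lem:extend}, residuals of bounded digraphs are bounded. We also fix a set $P$ of vertices, and we define the \textit{cost} of a deletion sequence to be the number of vertices outside $P$ that it deletes.

\begin{prop}\label{prop:clean}
If $F$ is bounded and $1\le s\le m$, then $F$ has a deletion sequence of cost at most $ms^{1/3}\log^8n$ which deletes every vertex $v$ with $|N_F^+[v]\sm P|\le s$.
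\end{prop}

The proof follows Sections 3 and 4 of \cite{WC}, where a statement of this type is obtained with leading exponent $3/7$. We need the exponent $1/3$, and we reach it by running their main counting argument inside an induction on $s$.

Let $M(F)$ be the number of inclusion-maximal quasikernels of $F$. The first lemma is due to Wang and Chen, up to the choice of parameters.

\begin{lem}\label{lem:M}
Let $F$ be bounded.
\begin{itemize}
\item[(a)] Every residual $G$ of $F$ has $M(G)\le M(F)$.
\item[(b)] For each integer $t\ge2$ there is a residual $G$ of $F$ with $\log M(G)\le 3m/t$ which is obtained by deleting at most $tm(\log_2n+2)$ vertices.
\end{itemize}
\end{lem}
\begin{proof}
A maximal quasikernel $R$ of $G$ is a maximal independent set of $G$. It extends to a maximal quasikernel $Q$ of $F$, and then $Q\cap V(G)=R$. This gives (a).

For (b), consider all sequences $Q_1,\ldots,Q_t$ in which $Q_i$ is a maximal quasikernel of the residual left by $Q_1,\ldots,Q_{i-1}$. Each step deletes at most $m$ vertices. Let $\mu$ be the least value of $M$ on a residual reached in fewer than $t$ steps, so there are at least $\mu^t$ sequences.

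For $i<j$ there is no arc from $Q_i$ to $Q_j$, and by maximality every vertex of $Q_j$ has an out-neighbor in $Q_i$. Thus $Q_1$ is the set of sinks of the subdigraph induced by $\bigcup Q_i$, and inductively this union determines the sequence. By Lemma~\ref{lem:extend} the union lies in $N_F^+[K]$ for some maximal quasikernel $K$ of $F$. Hence $\mu^t\le M(F)2^m$.

We can therefore delete at most $tm$ vertices to reach a residual $F'$ with $\log M(F')\le(\log M(F)+m)/t$. Initially $\log M(F)\le n$, so after $k=\lceil\log_2n\rceil+1$ repetitions we have
\[\log M\le n/t^k+m/(t-1)\le 3m/t.\qedhere\]
\end{proof}

\begin{lem}\label{lem:clean}
Let $0<s\le m$, and let $F$ be bounded with $\log M(F)\le 3ms^{-1/3}$. Then $F$ has a deletion sequence of cost at most $2ms^{1/3}\log^7n$ which deletes every vertex $v$ with $|N_F^+[v]\sm P|\le s$.
\end{lem}
\begin{proof}
Call the vertices to be deleted \textit{marked}. If $s<1$, then every marked vertex has $N_F^+[v]\sub P$, and we may append marked vertices at no cost until none remains. So let $s\ge1$, put
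\[h=s^{1/3}\log^6n,\qquad \lambda=(8\log n)^3,\]
and assume inductively that the lemma holds for $s/\lambda$.

It is enough to show that whenever a residual contains $w\ge 1$ marked vertices, it has a deletion sequence which deletes some number $k\ge1$ of them at cost at most $khm/w$. Indeed, since $k/w\le \frac1w+\cdots+\frac1{w-k+1}$, repeating this deletes all marked vertices at total cost at most $hm(1+\log n)\le 2ms^{1/3}\log^7n$.

Suppose this fails for some residual. By Lemma~\ref{lem:M}(a) the hypotheses pass to that residual, so we rename it $F$. Let $W$ be its set of marked vertices and $w=|W|$. Then
\begin{equation}\label{eq:eff}
\text{a deletion sequence of $F$ of cost $x$ deletes at most $xw/(hm)$ vertices of $W$.}
\end{equation}
In particular, each $v\in W$ covers at most $d:=sw/(hm)$ vertices of $W$, and so $d\ge1$. Similarly, a subset of a quasikernel of $F$ covers at most $w/h$ vertices of $W$. Put
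\[j=\left\lfloor\frac{hm}{100s}\right\rfloor,\qquad t=\left\lfloor\frac h4\right\rfloor,\qquad u=jt.\]
Since $h\ge\log^6n$ and $s\le m$, we have $j\ge hm/(200s)$ and $t\ge h/8$. Also $jd\le w/100$.

Given a residual $H$ of $F$, call a non-empty set $T$ \textit{good for $H$} if $|T|\le j$, if $T$ lies in a quasikernel of $H$, and if $|N_H^+[v]\sm P|>s/\lambda$ for all $v\in T$.

\begin{claim}\label{cl:good}
If $H$ is obtained from $F$ at cost at most $tm$, then at least $(h/8)^j$ sets are good for $H$.
\end{claim}
\begin{proof}
The induction hypothesis applies to $H$. It gives a residual $G$ of $H$, reached at cost at most $2m(s/\lambda)^{1/3}\log^7n=hm/4$, all of whose vertices satisfy $|N_H^+[v]\sm P|>s/\lambda$. The total cost of reaching $G$ from $F$ is at most $hm/2$, so by \eqref{eq:eff} at least $w/2$ vertices of $W$ lie in $G$.

The set $W$ spans at most $wd$ arcs, so at most $w/4$ of its vertices have more than $8d$ neighbors in $W$. Using only the other vertices of $W\cap V(G)$, we can build an ordered $j$-tuple of distinct, pairwise non-adjacent vertices with at least $w/4-j(8d+1)\ge w/8$ choices for each entry.

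By Lemma~\ref{lem:extend}, each such tuple is covered by a quasikernel of $G$, and hence by a subset $T$ of that quasikernel with $|T|\le j$. This $T$ is good for $H$. It also lies in a quasikernel of $F$, so it covers at most $(w/h)^j$ tuples. The number of good sets is therefore at least $(w/8)^j/(w/h)^j$.
\end{proof}

Consider all sequences $(T_1,\ldots,T_t)$ such that $T_i$ is good for $H_i$, where $H_1=F$ and $H_{i+1}=H_i-N^+_{H_i}[T_i]$. Each step costs at most $m$, so by Claim~\ref{cl:good} there are at least $(h/8)^u$ such sequences.

We now encode them. Put $p=\lceil(\lambda m/s)\log n\rceil$. The set $N_{H_i}^+[T_i]$ has at most $m$ elements, and each $v\in T_i$ covers more than $s/\lambda$ of them. A list of $p$ independent uniform elements of this set therefore misses $N_F^+[v]$ with probability less than $1/n$. Hence some such list $L_i$ meets $N_F^+[v]$ for every $v\in T_i$.

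If $v\in T_i$ and $i'>i$, then $L_{i'}$ lies in $H_{i'}$ and so misses $N_F^+[v]$. Thus $i$ is the largest index for which $L_i$ meets $N_F^+[v]$, and the sequence is determined by $L_1,\ldots,L_t$ together with $U=\bigcup T_i$.

The set $U$ has at most $u$ elements. By Lemma~\ref{lem:extend} it lies in $N_F^+[K]$ for some maximal quasikernel $K$ of $F$, and $|N_F^+[K]|\le m$. It follows that
\begin{equation}\label{eq:count}
(h/8)^u\le M(F)\cdot n^{pt}\cdot\big(e\max\{1,m/u\}\big)^u.
\end{equation}
For large $n$ we have
\[u\ge\frac{h^2m}{1600s}=\frac{m\log^{12}n}{1600s^{1/3}}\ge\log M(F)\qquad\text{and}\qquad p\log n\le\frac{1024m\log^5n}{s}\le j.\]
So each of the first two factors on the right of \eqref{eq:count} is at most $e^u$, and taking $u$th roots gives
\[h\le 8e^3\max\{1,1600s/h^2\}.\]
This is false for large $n$, because $h\ge\log^6n$ and $h^3=s\log^{18}n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
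Apply Lemma~\ref{lem:M}(b) with $t=\lceil s^{1/3}\rceil+1\le 3s^{1/3}$, and then apply Lemma~\ref{lem:clean} to the resulting residual. Degrees only decrease in residuals, so all of the required vertices are deleted. The total cost is at most $ms^{1/3}(3\log_2n+6+2\log^7n)\le ms^{1/3}\log^8n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}: Large Quasikernels}\label{sec:large}

The hypothesis of the theorem becomes weaker as $\gam$ decreases. At the expense of a factor of $100$ in $c$, we may therefore assume $\gam\le1/100$. Set
\[a_j=20^{-j}\gam\quad(0\le j\le80),\qquad \ep=a_{80}/40,\qquad m=\lfloor n^{3/4+\ep}\rfloor.\]
Throughout this section $n$ is large in terms of $\gam$, neighborhoods without a subscript are taken in $D$, and we assume for contradiction that
\begin{equation}\label{eq:assume}
\text{every quasikernel of $D$ covers at most $m$ vertices.}
\end{equation}
By Lemma~\ref{lem:extend}, we then also have $|N^+[R]|\le m$ for every quasikernel $R$ of a residual of $D$.

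Call $v$ \textit{light} if $|N^+[v]|\le m$, and let $E$ be the set of light vertices. Every eligible vertex of every residual is light. Corollary~\ref{cor:WC} gives $n\le C|E|^{1/4}m$, and hence
\begin{equation}\label{eq:E}
|E|\ge n^{1-5\ep}.
\end{equation}
Call $v$ \textit{heavy} if its out-degree in $D$ exceeds $n^{1-\gam}$. A deletion sequence $\sigma$ of $D$ is \textit{cheap} if $|N^+[\sigma]|\le n^{1-6\ep}$.

\subsection{Forcing One Vertex}

We first show that some vertex is hard to reach.

\begin{lem}\label{lem:poor}
If $\sigma$ is cheap, then $F=D_\sigma$ has a vertex $z$ such that at most $n^{0.9}$ light vertices $u$ of $F$ satisfy $\dist_F(u,z)\le2$.
\end{lem}
\begin{proof}
Suppose not, and let $U=E\cap V(F)$. By \eqref{eq:E} we have $|U|\ge\frac12n^{1-5\ep}$. Let $J$ be the set formed by $k=\lceil2n^{0.1}\log n\rceil$ independent uniform samples from $U$. We check three properties of $J$.

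First, a given vertex of $F$ is at distance more than $2$ from $J$ in $F$ with probability at most $(1-n^{-0.1})^k\le n^{-2}$. Second, $U$ spans at most $m|U|$ arcs, so $J$ spans an arc with probability at most $k^2m/|U|=o(1)$. Third, the expected number of vertices of $U$ which lie in $J$ or are adjacent to $J$ is at most $2km=o(|U|)$.

Thus for some outcome, $J$ is a quasikernel of $F$, and the set $U'$ of vertices of $U\sm J$ with no arc to or from $J$ has size at least $|U|/2$. By Lemma~\ref{lem:half}, some independent set $I\sub U'$ covers at least $|U|/4>m$ vertices. Then $J\cup I$ is a quasikernel of $F$ which covers more than $m$ vertices, contradicting \eqref{eq:assume}.
\end{proof}

\begin{defn}
A deletion sequence $\sigma$ of $D$ \textit{forces} a set $O$ if $Q(\tau)\cap O\ne\emptyset$ for every complete deletion sequence $\tau$ which begins with $\sigma$.
\end{defn}

If $\sigma$ forces $O$, then so does every extension of $\sigma$. No sequence forces the empty set.

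\begin{lem}\label{lem:force}
Suppose $\sigma$ is cheap and $D_\sigma$ contains no heavy vertex. Then $\sigma$ has an extension which deletes at most $n^{1-\gam}+n^{0.98}$ further vertices and forces a set $O\sub E\cap V(D_\sigma)$ with $|N^+[O]|\le n^{0.98}$.
\end{lem}
\begin{proof}
Let $F=D_\sigma$, take $z$ from Lemma~\ref{lem:poor}, and let $B$ be the set of light vertices $u$ of $F$ with $\dist_F(u,z)\le2$. Put $F'=F-N_F^+[z]$. Let $\alpha$ be a maximal deletion sequence of $F'$ among those which use only vertices of $E\sm B$, and put $G=F'_\alpha$. The sequence $\alpha$ serves only to define $G$, and it will not be part of our extension.

The residual $G$ has two useful properties. It contains every in-neighbor of $z$ that lies in $F'$, because a term of $\alpha$ covering such an in-neighbor would belong to $B$. Also, by the maximality of $\alpha$, every light vertex of $G$ lies in $B$. In particular $G$ has at most $n^{0.9}$ eligible vertices.

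Let $Q_1,\ldots,Q_t$ be given by Corollary~\ref{cor:WC} for $G$, so that $t\le Cn^{0.225}$. Each $Q_i$ is a quasikernel of a residual of $D$, so it consists of light vertices and satisfies $|N^+[Q_i]|\le m$. Listed in order, these sets form a deletion sequence of $G$, and hence also of $F'$. We may therefore define
\[\sigma'=(\sigma,z,Q_1,\ldots,Q_t),\qquad O=(\{z\}\cup Q_1\cup\cdots\cup Q_t)\cap E.\]
We have $|N^+[O]|\le(t+1)m\le n^{0.98}$. Since $z$ is not heavy, $\sigma'$ deletes at most $n^{1-\gam}+1+tm\le n^{1-\gam}+n^{0.98}$ more vertices than $\sigma$ does.

Let $\tau$ be a complete sequence beginning with $\sigma'$. If $z\in Q(\tau)$, then $z$ is light and so $z\in O$. Otherwise $z$ has an in-neighbor in $Q(\tau)$ which comes after $z$ in $\tau$. The sequence $\sigma'$ deletes all of $G$, and hence every in-neighbor of $z$. So this in-neighbor belongs to some $Q_i$, and therefore to $O$.
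\end{proof}

\subsection{Forcing a Vertex Outside a Given Set}

Repeated use of Lemma~\ref{lem:force} places many vertices in one quasikernel, but these vertices might have nearly the same out-neighborhood. To prevent this, we show that the forced set can be made to avoid any prescribed set $W$, by induction on the size of $W$. The point is that only a small proportion of $W$ can have a large overlap with the sets forced so far.

\begin{prop}\label{prop:avoid}
Let $0\le j\le80$, and let $W\sub E$ have size at most $w_j:=n^{(20+j)/100}$. Let $\sigma$ be a deletion sequence such that $D_\sigma$ contains no heavy vertex and
\[|N^+[\sigma]|+n^{1-a_j/5}\le n^{1-6\ep}.\]
Then $\sigma$ has an extension which deletes at most $n^{1-a_j/5}$ further vertices and forces a set $O\sub(E\cap V(D_\sigma))\sm W$ with
\[|N^+[O]|\le n^{0.98+2(a_1+\cdots+a_j)}.\]
\end{prop}
\begin{proof}
For $j=0$, append vertices of $W$ one at a time until none remains in the residual. This deletes at most $n^{0.2}m\le n^{0.96}$ vertices, so the sequence is still cheap. Now apply Lemma~\ref{lem:force}. The forced set avoids $W$, and the number of newly deleted vertices is at most $n^{0.96}+n^{1-\gam}+n^{0.98}\le n^{1-a_0/5}$.

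Let $j\ge1$ and write $a=a_j$, so that $40\ep\le a\le1/2000$ and $a_{j-1}=20a$. Put
\[s=n^{3/4-a},\qquad T=\lfloor2m/s\rfloor+1\le n^{2a}.\]
Let $P$ be the set of vertices of $D$ which are covered by more than $n^{a/4}w_jm/n$ vertices of $W$. Each vertex of $W$ covers at most $m$ vertices, so $|P|\le n^{1-a/4}$.

By Proposition~\ref{prop:clean} applied to $D_\sigma$, we can extend $\sigma$ to a sequence $\sigma_0$ such that
\begin{equation}\label{eq:degree}
|N^+[v]\sm P|>s\quad\text{for all }v\in V(D_{\sigma_0}).
\end{equation}
The number of further vertices deleted in this step is at most
\[|P|+ms^{1/3}\log^8n\le n^{1-a/4}+n^{1+\ep-a/3}\log^8n\le 2n^{1-a/4}.\]

We now construct successive extensions $\sigma_1,\ldots,\sigma_T$ and sets $O_1,\ldots,O_T$. At step $i$, define
\[Z_i=N^+[O_1\cup\cdots\cup O_{i-1}],\qquad W_i=\{v\in W:|N^+[v]\cap(Z_i\sm P)|>s/2\},\]
and obtain $\sigma_i$ and $O_i$ by applying the case $j-1$ of the proposition to $\sigma_{i-1}$ and $W_i$.

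We must check the two numerical hypotheses for this application. All $T$ steps, together with the passage from $\sigma$ to $\sigma_0$, delete at most
\[2n^{1-a/4}+Tn^{1-a_{j-1}/5}\le2n^{1-a/4}+n^{1-2a}\le n^{1-a/5}\]
vertices. This gives the hypothesis on $\sigma_{i-1}$ at every step, as well as the required bound on the final extension. Next, the induction hypothesis and $T\le n^{2a}$ give
\begin{equation}\label{eq:Z}
|N^+[O_1\cup\cdots\cup O_i]|\le n^{0.98+2(a_1+\cdots+a_j)}\le n^{0.982}
\end{equation}
as soon as $O_1,\ldots,O_i$ are defined, and in particular $|Z_i|\le n^{0.982}$. Counting pairs $(v,y)$ with $v\in W_i$ and $y\in N^+[v]\cap(Z_i\sm P)$, we find
\[|W_i|\le\frac2s\cdot|Z_i|\cdot\frac{n^{a/4}w_jm}{n}\le2n^{-0.018+2a}w_j\le n^{-0.01}w_j=w_{j-1}.\]
So the construction can be carried out.

Let $O=(O_1\cup\cdots\cup O_T)\sm W$. By \eqref{eq:Z}, it remains only to show that $\sigma_T$ forces $O$. Let $\tau$ be a complete sequence beginning with $\sigma_T$, and choose $v_i\in Q(\tau)\cap O_i$ for each $i$. Suppose that every $v_i$ lies in $W$.

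Since $O_i$ avoids $W_i$, the vertex $v_i$ covers at most $s/2$ vertices of $Z_i\sm P$. Since $v_i$ lies in $D_{\sigma_0}$, it follows from \eqref{eq:degree} that $v_i$ covers more than $s/2$ vertices outside $Z_i$. None of these is covered by $v_1,\ldots,v_{i-1}$. Therefore
\[|N^+[Q(\tau)]|>Ts/2>m,\]
contradicting \eqref{eq:assume}. Hence some $v_i$ lies in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We first delete the heavy vertices. Consider in turn the at most $n^{1/4-\gam}$ acyclic sets which partition them. By Lemma~\ref{lem:extend}, the surviving part of each set is covered by a quasikernel of the current residual, and we append that quasikernel to our sequence. This produces a deletion sequence $\sigma$ such that $D_\sigma$ has no heavy vertex and $|N^+[\sigma]|\le n^{1/4-\gam}m\le n^{1-\gam+\ep}$.

Since $a_{80}/5=8\ep$, we have $|N^+[\sigma]|+n^{1-a_{80}/5}\le n^{1-6\ep}$. As $w_{80}=n$, we may apply Proposition~\ref{prop:avoid} with $j=80$ and $W=E$. It gives a sequence which forces the empty set, and this is impossible. Thus \eqref{eq:assume} is false, and some quasikernel covers more than $n^{3/4+\ep}$ vertices. The theorem follows with $c=20^{-80}/4000$.
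\end{proof}

\section{Proof of Theorem~\ref{thm:small}: Small Quasikernels}\label{sec:small}

In this section $c$ denotes the constant from Theorem~\ref{thm:large}. The deduction follows Spiro's transference argument \cite[Lemmas 3.3 and 3.4]{Spiro2}, which builds on work of Ai, Liu, and Peng \cite{ALP}. We give the details because the degree hypothesis has to be tracked.

\begin{lem}\label{lem:cover}
Let $0<\gam\le1$, and let $N$ be large in terms of $\gam$. If $F$ has at most $N$ vertices and maximum out-degree at most $N^{1-\gam}$, then $V(F)$ is covered by the union of at most $N^{1/4-c\gam/3}$ quasikernels of $F$.
\end{lem}
\begin{proof}
Put $\eta=c\gam/2$. A residual with $k\ge N^{1-\gam/2}$ vertices has maximum out-degree at most $k^{1-\gam/2}$, so by Theorem~\ref{thm:large} it has a quasikernel covering at least $k^{3/4+\eta}$ of its vertices. Deleting these vertices lowers $k^{1/4-\eta}$ by at least $1/4-\eta\ge1/5$.

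After at most $5N^{1/4-\eta}$ such steps, fewer than $N^{1-\gam/2}$ vertices remain. Corollary~\ref{cor:WC} then empties the digraph in at most $CN^{1/4-\gam/8}$ further steps. Each set used extends to a quasikernel of $F$ by Lemma~\ref{lem:extend}, and the number of sets is at most $N^{1/4-c\gam/3}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We prove the theorem with $c/5$ as its constant. First suppose that some vertex $v$ has out-degree at least $n^{4/5+\gam}$. Lemma~\ref{lem:extend} with $\sigma=(v)$ gives a quasikernel disjoint from $N^+(v)$, and this quasikernel is small enough.

Now suppose the maximum out-degree is at most $n^{4/5-\gam}$. Let $Q$ be a smallest quasikernel, put $N=n^{4/5+c\gam/5}$, and assume for contradiction that $n-|Q|<N$. Let $X=V(D)\sm N^+[Q]$. Choose $Q_1\sub Q$ with $N^+(Q_1)=N^+(Q)$ and $|Q_1|\le|N^+(Q)|\le N$, and let $Q_2=Q\sm Q_1$.

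Every $v\in Q_2$ has an in-neighbor in $X$. Otherwise, as $D$ is source-free, $v$ would have an in-neighbor in $N^+(Q_1)$, and $Q\sm\{v\}$ would be a smaller quasikernel.

For a quasikernel $R$ of $D[X]$, let $Y_R$ be the set of vertices of $Q_2$ at distance at most $2$ from $R$, and consider
\[Q'=R\cup(Q_2\sm Y_R)\cup(Q_1\sm N^+(R)).\]
This set is independent, because there is no arc from $Q$ to $X$. It reaches $X\cup Q_2$ within two steps. It also covers $Q_1$, so it reaches $N^+(Q)$ within two steps. Hence $Q'$ is a quasikernel, and the minimality of $Q$ gives $|Y_R|\le|R|\le N$.

The digraph $D[X]$ has at most $N$ vertices and maximum out-degree at most $N^{1-\gam}$. By Lemma~\ref{lem:cover}, the set $X$ is covered by at most $N^{1/4-c\gam/3}$ quasikernels $R$ of $D[X]$, and the corresponding sets $Y_R$ have union $Q_2$. Therefore
\[n=(n-|Q|)+|Q_1|+|Q_2|\le2N+N^{5/4-c\gam/3}\le3n^{1+c\gam/4-4c\gam/15}.\]
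The last exponent is less than $1$, which is a contradiction for large $n$.
\end{proof}

\section{Concluding Remarks}\label{sec:con}

\subsection{Vertices of Very Large Degree}

The main question left open is whether the degree hypothesis can be dropped.

\begin{quest}\label{quest:all}
Is there a constant $c>0$ such that every digraph on $n$ vertices has a quasikernel $Q$ with $|N^+[Q]|\ge n^{3/4+c}$ when $n$ is large?
\end{quest}

By \cite{Spiro2}, a positive answer would also remove the exceptional range from Theorem~\ref{thm:small}. Our proof needs the absence of heavy vertices at a single point: in Lemma~\ref{lem:force}, appending $z$ to the sequence deletes $N^+[z]$, and this is done polynomially many times. Theorem~\ref{thm:large} shows that in any sequence of digraphs whose quasikernels all cover at most $n^{3/4+o(1)}$ vertices, the vertices of out-degree $n^{1-o(1)}$ cannot be partitioned into fewer than $n^{1/4-o(1)}$ acyclic sets.

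\subsection{The Size of the Gain}

Our constant is tiny because the parameter $a_j$ shrinks by a constant factor at each of the $80$ levels of Proposition~\ref{prop:avoid}, and we have not optimized it. For small degrees one can do much better. Proposition~\ref{prop:clean} with $P=\emptyset$ already gives a quasikernel covering $n^{1-o(1)}\Delta^{-1/3}$ vertices when the maximum out-degree is $1\le \Delta\le n^{3/4}$. Section~\ref{sec:large} is what is needed once $\Delta$ reaches $n^{3/4}$. A natural next target is the following.

\begin{quest}
Does every $n$-vertex digraph of maximum out-degree $\Delta$ have a quasikernel which covers $n/\Delta^{o(1)}$ vertices?
\end{quest}

\end{document}
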